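\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\md}{mod}

\begin{document}

\title[On tropical friezes and Auslander-Reiten triangles]
{On tropical friezes \\ and Auslander-Reiten triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of L.~Guo, every tropical frieze on the cluster category of a
Dynkin quiver is a linear function of the index with respect to a suitable
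cluster-tilting object. We give a short direct proof. The amounts by which
the frieze fails to be additive on the Auslander-Reiten triangles are the
multiplicities of a rigid object, and the suitable cluster-tilting objects
are exactly the completions of this object. The proof consists of one
induction, whose result is applied to two triangles.
\end{abstract}

\maketitle

\section{Introduction}

Replacing products by sums and sums by maxima in the rule defining
Coxeter-Conway's frieze patterns leads to tropical frieze patterns, see
\cite{Pr}. Guo \cite{Guo} carried this notion over to $2$-Calabi-Yau
triangulated categories, where it becomes the tropical counterpart of Palu's
cluster characters \cite{Pal}. With a cluster-tilting object $T$ and a class
$m\in K_0(\md\End(T))$ she associated a function $f_{T,m}$, which pairs the
index of an object with $m$. Her main result \cite[Theorem 5.1]{Guo} says that
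on the cluster category of a Dynkin quiver there are no tropical friezes
other than functions of this kind.

The difficulty is to find $T$. In \cite{Guo}, one attaches to the frieze a
vector which mutates like an index, and realizes it as the index of a rigid
object by a dense orbit argument. This yields a candidate $f_{T,m}$, which is
shown to be a frieze and is then compared with the given one along sequences
of mutations. A variant \cite[Section 5.4]{Guo} replaces the orbit argument by
a theorem of Fock and Goncharov \cite{FG}. Later, J{\o}rgensen \cite{Jor}
extended the construction of friezes from indices to higher homological
algebra, and Cao, de St.~Germain and Lu \cite{CSL} studied tropical friezes
for symmetrizable Cartan matrices through Fock-Goncharov duality.

In this note we read $T$ off from the frieze $f$. For an indecomposable $Z$,
let $E_Z$ be the middle term of the Auslander-Reiten triangle ending at $Z$.
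We show that
\[
R=\bigoplus_{f(E_Z)<0} Z^{-f(E_Z)}
\]
is rigid, and that $f$ has the form $f_{T,m}$ if and only if $R\in\add T$.
Both assertions follow at once from a formula for the failure of additivity
of $f$ on an arbitrary triangle. This formula is a quantitative version of
the known fact that Auslander-Reiten triangles generate all relations in the
Grothendieck group \cite{XZ}, and we prove it in full.

The note is arranged as follows.

In Section 2, we list the standard facts on cluster categories which we use,
recall the definitions of \cite{Guo} and introduce the object $R$.

Section 3 displays this object in the case $A_2$. It is not needed for the
proof.

In Section 4, we prove the formula (Proposition \ref{rank}) and deduce the
main theorem (Theorem \ref{main}). We end by comparing the argument with
earlier work.

\section{Tropical friezes and meshes}

\subsection{Reminder on cluster categories}

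Let $k$ be an algebraically closed field, $Q$ a Dynkin quiver and $\C=\C_Q$
its cluster category, with suspension $\Sigma$. An object $X$ is
\emph{rigid} if $\C(X,\Sigma X)=0$. We use the following facts from
\cite[Section 1]{BMRRT} and \cite{Kel}.

\begin{itemize}
\item[a)] The category $\C$ is triangulated, Hom-finite, Krull-Schmidt and
$2$-Calabi-Yau. In particular, $\dim\C(X,\Sigma Y)=\dim\C(Y,\Sigma X)$.
\item[b)] There is a finite set $\mathcal I$ of representatives for the
isomorphism classes of indecomposables. Each $Z\in\mathcal I$ is rigid and
has $\End(Z)=k$.
\item[c)] Each $Z\in\mathcal I$ is the end term of an Auslander-Reiten
triangle
\begin{equation}\label{AR}
\Sigma Z\longrightarrow E_Z\longrightarrow Z\longrightarrow\Sigma^2Z .
\end{equation}
Thus a morphism to $Z$ factors through $E_Z\to Z$ if and only if it is not a
retraction.
\end{itemize}

A basic rigid object $T$ is \emph{cluster-tilting} if $\C(T,\Sigma X)=0$
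implies $X\in\add T$. Every rigid object lies in $\add T$ for some
cluster-tilting object $T$. Indeed, enlarge the set of its indecomposable
summands to a subset of $\mathcal I$ which is maximal among those with rigid
direct sum, and call this sum $T$. If $X\in\mathcal I$ and
$\C(T,\Sigma X)=0$, then $T\oplus X$ is rigid by a) and b), so $X\in\add T$.

\subsection{Reminder on tropical friezes and indices}

\begin{defn}[{\cite[Definition 2.2]{Guo}}]
A \emph{tropical frieze} on $\C$ is an integer-valued function $f$ on the
isomorphism classes of objects, additive on direct sums, with the following
property. Whenever $\dim\C(L,\Sigma M)=1$, we have
\[
f(L)+f(M)=\max\{f(E),f(E')\},
\]
where $L\to E\to M\to\Sigma L$ and $M\to E'\to L\to\Sigma M$ are non-split
triangles.
\end{defn}

Let $T=T_1\oplus\dots\oplus T_n$ be cluster-tilting, with the $T_i$
indecomposable. By \cite{KR}, every object $X$ fits into a triangle
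\begin{equation}\label{index}
T_1^X\longrightarrow T_0^X\longrightarrow X\longrightarrow\Sigma T_1^X,
\qquad T_0^X,\,T_1^X\in\add T,
\end{equation}
and the \emph{index} $\ind_T(X)=[T_0^X]-[T_1^X]\in K_0(\add T)$ depends only
on $X$, see \cite{Pal}. Put $B=\End(T)$ and $F=\C(T,?)$, and let $S_i$ be the
simple top of the projective $B$-module $FT_i$. For
$m=\sum_i m_i[S_i]\in K_0(\md B)$, Guo sets
\[
f_{T,m}(X)=\langle F(\ind_T(X)),m\rangle ,
\]
where $\langle\,,\,\rangle=\dim\Hom_B-\dim\Ext^1_B$. Since
$\langle FT_i,S_j\rangle=\delta_{ij}$, the function $f_{T,m}$ is just the
composition of $\ind_T$ with the linear form $[T_i]\mapsto m_i$.

\subsection{The object attached to a tropical frieze}

Let $f$ be a tropical frieze and $Z\in\mathcal I$. By b), the definition
applies to $L=\Sigma Z$ and $M=Z$. The two non-split triangles are \eqref{AR}
and $Z\to0\to\Sigma Z\to\Sigma Z$. As in \cite[Section 2.2]{Guo}, we get the
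\emph{mesh relation}
\[
f(Z)+f(\Sigma Z)=\max\{f(E_Z),0\}.
\]
This is the only instance of the exchange relation that we need. Define
\[
r(Z)=f(\Sigma Z)-f(E_Z)+f(Z).
\]
By the mesh relation, $r(Z)=\max\{0,-f(E_Z)\}\geq0$, and
\begin{equation}\label{compl}
f(Z)+f(\Sigma Z)=0\quad\text{whenever}\quad r(Z)>0 .
\end{equation}
The object attached to $f$ is
\[
R=\bigoplus_{Z\in\mathcal I}Z^{r(Z)} .
\]

\section{An illustration for the case $A_2$}

In type $A_2$, label the indecomposables $X_i$, $i\in\Z/5\Z$, so that the
Auslander-Reiten triangles are $X_{i-1}\to X_i\to X_{i+1}\to\Sigma X_{i-1}$.
Then $\Sigma X_i=X_{i-2}$. Let $f$ be a tropical frieze with $f(X_1)=-a$ and
$f(X_2)=-b$, where $a,b>0$. The mesh relations give its other values, and we
find $R=X_2^a\oplus X_3^b$. With $T=X_2\oplus X_3$ we obtain the following
table.
\[
\begin{array}{c|ccccc}
X & X_1 & X_2 & X_3 & X_4 & X_5\\ \hline
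f(X) & -a & -b & a & a+b & b\\
r(X) & 0 & a & b & 0 & 0\\
\ind_T(X) & -[X_3] & [X_2] & [X_3] & [X_3]-[X_2] & -[X_2]
\end{array}
\]
The linear form $[X_2]\mapsto -b$, $[X_3]\mapsto a$ sends the row of indices
to the row of values of $f$.

\section{The main theorem (Dynkin case)}

We now prove Guo's theorem, together with a description of all the pairs
$(T,m)$ which represent a given frieze.

\begin{thm}\label{main}
Let $Q$ be a Dynkin quiver. Every tropical frieze $f$ on $\C_Q$ equals
$f_{T,m}$ for some cluster-tilting object $T$ and some
$m\in K_0(\md\End(T))$.

More precisely, the object $R$ attached to $f$ is rigid, and $f=f_{T,m}$ holds
if and only if $R\in\add T$ and $m=\sum_i f(T_i)[S_i]$.
\end{thm}

\subsection{A rank formula}

For an object $Y$ and a morphism $h$, write $\rk_Y(h)$ for the rank of the
linear map $\C(Y,h)$. It is additive in $Y$.

\begin{prop}\label{rank}
For every triangle
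$L\to N\xrightarrow{\,v\,}M\xrightarrow{\,h\,}\Sigma L$ in $\C$, we have
\[
f(L)-f(N)+f(M)=\rk_R(h).
\]
\end{prop}

\begin{proof}
We use induction on the non-negative integer
$\ell(h)=\sum_{Y\in\mathcal I}\rk_Y(h)$. Removing from the triangle a direct
summand $0\to U\xrightarrow{1}U\to0$ changes neither $\ell(h)$ nor the two
sides of the formula. So we may assume that $v$ lies in the radical of $\C$.
If $M=0$, then $L\simeq N$ and both sides vanish.

Otherwise, write $M=Z\oplus M'$ with $Z\in\mathcal I$. Adding
$0\to M'\xrightarrow{1}M'\to0$ to \eqref{AR} gives a triangle
\[
\Sigma Z\longrightarrow E_Z\oplus M'\xrightarrow{\ p\ }M
\xrightarrow{\ w\ }\Sigma^2Z .
\]
By c), a morphism to $M$ factors through $p$ if and only if its component to
$Z$ is not a retraction. In particular, $v$ factors through $p$, and so
$wv=0$.

Let $Y\in\mathcal I$. By the same criterion and $\End(Z)=k$, the image of
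$\C(Y,p)$ has codimension $\delta_{Y,Z}$ in $\C(Y,M)$. This image contains the
image of $\C(Y,v)$, which is the kernel of $\C(Y,h)$. Hence
$\rk_Y(hp)=\rk_Y(h)-\delta_{Y,Z}$, and therefore
\[
\ell(hp)=\ell(h)-1,\qquad \rk_R(hp)=\rk_R(h)-r(Z).
\]

The cones of $p$ and $h$ are $\Sigma^2Z$ and $\Sigma N$. The octahedral axiom
for the composition $hp$ thus gives a triangle
\[
\Sigma^2Z\longrightarrow\cone(hp)\longrightarrow\Sigma N
\xrightarrow{\ \pm\Sigma(wv)\ }\Sigma^3Z ,
\]
which splits because $wv=0$. Consequently there is a triangle
\[
L\longrightarrow N\oplus\Sigma Z\longrightarrow E_Z\oplus M'
\xrightarrow{\ hp\ }\Sigma L .
\]
The induction hypothesis applies to it and reads
\[
f(L)-f(N)-f(\Sigma Z)+f(E_Z)+f(M')=\rk_R(h)-r(Z).
\]
Adding $r(Z)=f(\Sigma Z)-f(E_Z)+f(Z)$ to both sides gives the formula.
\end{proof}

\subsection{Proof of the main theorem}

Apply Proposition \ref{rank} to the triangle
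$X\to0\to\Sigma X\xrightarrow{1}\Sigma X$. We obtain, for every object $X$,
\begin{equation}\label{ext}
f(X)+f(\Sigma X)=\dim\C(R,\Sigma X).
\end{equation}
If $X$ is an indecomposable summand of $R$, the left side is zero by
\eqref{compl}. Hence $R$ is rigid, and there is a cluster-tilting object $T$
with $R\in\add T$.

Take any such $T$ and apply Proposition \ref{rank} to the triangle
\eqref{index}. As $\C(R,\Sigma T_1^X)=0$, the rank on the right side is zero,
so that
\[
f(X)=f(T_0^X)-f(T_1^X)
\]
for every object $X$. This says that $f=f_{T,m}$ with
$m=\sum_i f(T_i)[S_i]$, which proves Guo's theorem.

For the `only if' part of the last assertion, suppose that $f=f_{T,m}$.
Evaluating at $T_i$ gives $m_i=f(T_i)$. Since $\ind_T(\Sigma T)=-\ind_T(T)$,
we also have $f(T)+f(\Sigma T)=0$. By \eqref{ext} and a), the space
$\C(T,\Sigma R)$ vanishes, and so $R\in\add T$. \qed

\subsection{Comparison with other approaches}

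The proof in \cite{Guo} relies on Palu's formula for indices in triangles and
his dichotomy phenomenon \cite{Pal}, on the mutation rule for indices
\cite{DK}, on the fact that quivers of cluster-tilting objects change by
quiver mutation, on a formula for codimensions of orbits \cite{Pla}, and on
the connectedness of the exchange graph. None of these enters the argument
above. Nor do we need to know which functions $f_{T,m}$ are friezes, because
$f(X)$ is computed directly for each $X$.

The idea behind Proposition \ref{rank} is not new. Butler \cite{But} and
Auslander \cite{Aus} showed that almost split sequences generate the relations
in the Grothendieck group of a representation-finite algebra. The
triangulated version is due to Xiao and Zhu \cite{XZ}. Padrol, Palu, Pilaud
and Plamondon \cite{PPPP} proved the analogue for the relations between
indices with respect to a fixed cluster-tilting object, with explicit
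coefficients; see also \cite{XiZh} for such coefficients in other
extriangulated categories. Our induction step, which removes one
Auslander-Reiten triangle at a time, is the triangulated case of the defect
reduction of Zhou and Zhu \cite[Section 3]{ZZ}, who relate it to the method of
Enomoto \cite{Eno}.

Up to sign, the numbers $r(Z)$ are the tropical $u$-variables of
Arkani-Hamed, He and Lam \cite{AHL}, and \eqref{compl} together with
\eqref{ext} is a tropical form of their equations
$u_X+\prod_Zu_Z^{\dim\Ext^1(Z,X)}=1$. The rigidity of $R$ corresponds to the
known property of these equations that only compatible variables can vanish
together. What this note adds is the observation that the rank formula,
applied first to $X\to0\to\Sigma X$ and then to the triangle defining the
index, gives the whole of Guo's theorem, with an explicit $T$.

\end{document}
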